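\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[all]{xy}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newcommand{\eq}[2]{\begin{equation}\label{#1}#2 \end{equation}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[lem]{}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{lem}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\tC}{{\widetilde{C}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Zar}{{\operatorname{Zar}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\CH}{{\operatorname{CH}}}
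\newcommand{\id}{{\operatorname{id}}}
\newcommand{\na}{{\rm naive}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\surj}{\twoheadrightarrow}
\renewcommand{\div}{\operatorname{div}}

\title[The cycle class map with modulus]{A short construction of the cycle class map for zero-cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of R\"ulling and Saito that the Chow group of zero-cycles with modulus $\CH_0(X|D)$ of a smooth scheme over a field has a cycle class map to the top Nisnevich cohomology of the relative Milnor $K$-sheaf. The proof compares two sections of the line bundle $\sO_X(D)$ and needs no normal crossing assumption on $D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth scheme of finite type and pure dimension $d$ over a field $k$, let $D$ be an effective Cartier divisor on $X$ with ideal sheaf $I_D$, and put $U=X\setminus |D|$. Ramified class field theory attaches two class groups to these data. The first, due to Kato-Saito \cite{KS}, is the top Nisnevich cohomology of the relative Milnor $K$-sheaf $K^M_d(\sO_X,I_D)$ (see \ref{para:KS}). The second, due to Kerz-Saito \cite{KeS}, is the Chow group with modulus $\CH_0(X|D)$, a quotient of the group $Z_0(U)$ of zero-cycles (see \ref{para:CHM}). Every closed point of $U$ has a class in the first group. This gives the map $\theta$ in the diagram
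\eq{intro:CD}{
\xymatrix{
& Z_0(U) \ar@{->>}[ld] \ar[rd]^{\theta} \\
\CH_0(X|D) \ar@{-->}[rr]^-{cyc_{X|D}} && H^d(X_\Nis,K^M_d(\sO_X,I_D)),}}
and to compare the two groups one needs the dashed arrow. It has been constructed under each of the following additional hypotheses:
\begin{enumerate}[label=(\arabic*)]
\item $d=2$ and $X$ is quasi-projective, by Krishna \cite{Kr}, see also \cite{BKS};
\item $k$ is algebraically closed, and either $X$ is affine, or $X$ is projective and $D$ is integral, by Gupta-Krishna \cite{GK20};
\item $k$ is finite and $X$ is projective, by Gupta-Krishna \cite{GK22};
\item\label{intro4} $|D|$ is a simple normal crossing divisor, by R\"ulling-Saito \cite[Theorem 1.1]{RS}.
\end{enumerate}

The purpose of this note is to give a simple proof of \ref{intro4}. The proof turns out not to use the hypothesis on $|D|$:

\begin{thm}[Theorem \ref{thm:cycle-map}]\label{intro:cycle-map}
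For any field $k$, any smooth $k$-scheme $X$ of finite type and pure dimension $d$, and any effective Cartier divisor $D$ on $X$, the map $\theta$ factors through a map $cyc_{X|D}$ as in \eqref{intro:CD}.
\end{thm}

One has to show that $\theta$ kills $\div(f)$ when $f$ is a function on the normalization of a curve $C\subset X$ with $f\equiv 1$ modulo $D$. The difficult case is that of a curve with singularities on $D$. Following their earlier paper \cite{RS18}, R\"ulling and Saito embed the normalization into $\P^n_X$ and return to $X$ by a trace map. The trace comes from a projective bundle formula for relative Milnor $K$-sheaves. They prove this formula by filtering the sheaves and describing the graded pieces by logarithmic differential forms, using the Cartier operator and the de Rham-Witt complex in positive characteristic. This is where normal crossings are needed.

We use only pullbacks. Let $p:L\to X$ be the total space of $\sO_X(D)$. Its zero section $s_0$ and its canonical section $s_1$ agree on $D$, and therefore $s_1^*-s_0^*$ lifts to a map
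\[\CH_1(L)=H^d(L_\Nis,K^M_{d,L})\longrightarrow H^d(X_\Nis,K^M_d(\sO_X,I_D)).\]
This map is zero, because every class in $\CH_1(L)$ is pulled back from $X$ (\S\ref{diff}). On the other hand, let $\Gamma\subset L$ be the graph of $1/(1-f)$, viewed as a rational section of $\sO_X(D)$ over $C$. By the modulus condition $\Gamma$ meets neither section over $D$, and the map sends $[\Gamma]$ to $\theta(\div(f))$ (\S\ref{cycle}). The singularities of $C$ play no role, since every curve in the smooth scheme $L$ has a cycle class. No result of \cite{RS18} or \cite{RS} is used. Apart from standard facts on cycles and sheaves, we need only the properties of Milnor $K$-sheaves from \cite{Kerz} that already enter the definition of $\theta$ in \cite{RS}.

Several ingredients are borrowed. The union of the two sections is the double $X\amalg_D X$, which Binda-Krishna \cite{BK} brought into the study of cycles with modulus and which was applied to relative Milnor $K$-cohomology in \cite{BK}, \cite{GK20}, and \cite{BKS}. The map \eqref{eq:delta} below is the sheaf-theoretic counterpart of their projection from the Chow group of the double onto $\CH_0(X|D)$. What we add is the embedding of the double into $L$, which lets us work with the ordinary Chow group of a smooth scheme instead of moving curves on a singular one. The specialization map in Lemma \ref{lem:div} is Rost's \cite{Rost}. A reading of the modulus condition as a disjointness condition on a birational model can also be found in \cite{KM}.

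\section{The difference map for relative Milnor $K$-theory}\label{diff}

From now on $k$ is a field, $k$-schemes are of finite type, and sheaves and cohomology are taken in the Nisnevich topology. We write $Y^{(n)}$ for the set of points of codimension $n$ of a scheme $Y$. In this section we fix an integer $d\ge 1$.

\begin{para}\label{para:KM}
For a $k$-scheme $Y$ let $K^{M,\na}_{d,Y}$ be the quotient of the sheaf $(\sO_Y^\times)^{\otimes d}$ by the Steinberg relations, and let $K^M_{d,Y}$ be the improved Milnor $K$-sheaf of \cite{Kerz}. Both have functorial pullbacks along arbitrary morphisms. We use the following two facts, see \cite[Proposition 10 and Theorem 13]{Kerz}.
\begin{enumerate}[label=(\arabic*)]
\item\label{KM1} There is a natural surjection $K^{M,\na}_{d,Y}\surj K^M_{d,Y}$. It is bijective for $d=1$. In general there is a number $M_d$, depending only on $d$, such that it is bijective at all points whose residue field has more than $M_d$ elements.
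\item\label{KM2} If $Y$ is smooth, then $K^M_{d,Y}$ is resolved by the Gersten complex $\sG^\bullet_Y$, whose sections over an \'etale $Y$-scheme $Y'$ are
\[\sG^n_Y(Y')=\bigoplus_{y\in Y'^{(n)}}K^M_{d-n}(k(y)).\]
\end{enumerate}
We denote the components of the differential by $\partial^y_x$, and we normalize tame symbols by $\partial\{\pi,a_1,\ldots,a_n\}=\{\bar a_1,\ldots,\bar a_n\}$, for a uniformizer $\pi$ and units $a_j$.

The sheaves $\sG^n_Y$ are acyclic for cohomology with supports. Thus, for $Y$ smooth of pure dimension $e$ and $T\subset Y$ closed, \ref{KM2} gives Bloch's formula
\eq{eq:Bloch}{H^d_T(Y,K^M_{d,Y})=\CH_{e-d}(T).}
Under this identification the pullback along a smooth morphism is the flat pullback of cycles, since flat pullback is a morphism of Gersten complexes \cite[(3.5), (4.6)]{Rost}.
\end{para}

The pullback to a divisor is also the expected one. This is well known, and we recall the argument.

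\begin{lem}\label{lem:div}
Let $Y$ be a smooth $k$-scheme of pure dimension $d+1$ and $s:H\inj Y$ a smooth divisor. Let $\Gamma\subset Y$ be an integral closed curve not contained in $H$, with normalization $\phi:\widetilde{\Gamma}\to \Gamma\subset Y$. Then
\[s^*: H^d_\Gamma(Y,K^M_{d,Y})\to H^d_{\Gamma\cap H}(H,K^M_{d,H})=Z_0(\Gamma\cap H)\]
sends $[\Gamma]$ to $\phi_*\phi^*H$.
\end{lem}
\begin{proof}
The coefficient of a point of $\Gamma\cap H$ can be computed on an open neighborhood of that point, so we may assume $H=\div(h)$. Define $\sigma:\sG^\bullet_Y\to s_*\sG^\bullet_H$ as follows. For $y\in Y^{(n)}$ and $\alpha\in K^M_{d-n}(k(y))$ put
\[\sigma(\alpha)=\sum_{x\in H^{(n)}}\partial^y_x\{h,\alpha\}\quad\text{if } y\notin H,
\qquad \sigma(\alpha)=0\quad\text{if } y\in H,\]
and use the same formula on \'etale $Y$-schemes. Thus $\sigma$ is the restriction to $Y\setminus H$, followed by multiplication with $\{h\}$, followed by the boundary map to $H$. The first of these maps commutes with the differentials and the other two anticommute with them \cite[(4.6)]{Rost}. Hence $\sigma$ is a morphism of complexes.

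In degree $0$ it sends a symbol of local units on $Y$ to its restriction to $H$. By \ref{para:KM}\ref{KM1} it therefore extends $s^*:K^M_{d,Y}\to s_*K^M_{d,H}$, and so it computes $s^*$ on cohomology with supports. In degree $d$ it sends $[\Gamma]$ to $\phi_*\div(\phi^*h)$.
\end{proof}

\begin{para}\label{para:L}
Let $X$ be a smooth $k$-scheme of pure dimension $d$, let $i:D\inj X$ be an effective Cartier divisor with ideal sheaf $I_D$, and put $U=X\setminus|D|$. Set
\[W_{d,X|D}:=\Ker(K^M_{d,X}\to i_*K^M_{d,D}).\]
This sheaf agrees with $K^M_{d,X}$ on $U$. If $Z\subset X$ is closed and contained in $U$, then by excision the inclusion induces an isomorphism
\eq{eq:excision}{H^d_Z(X,W_{d,X|D})\xrightarrow{\simeq} H^d_Z(X,K^M_{d,X}).}

Let $\tau$ be a variable and let
\[p: L:=\Spec_X\Big(\bigoplus_{n\ge 0} I_D^n\,\tau^n\Big)\longrightarrow X\]
be the total space of $\sO_X(D)$. It is smooth of pure dimension $d+1$, and $p^{-1}(U)$ is the affine line over $U$ with coordinate $\tau$. For $a\in\{0,1\}$ let $s_a:X\to L$ be the section given by $\tau\mapsto a$, and let $X_a\subset L$ be its image. Over an open subset of $X$ on which $D=\div(t)$, the scheme $L$ is the affine line with coordinate $u=t\tau$, and
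\eq{eq:local}{X_0=\{u=0\},\qquad X_1=\{u=t\}.}
In particular $s_0\circ i=s_1\circ i$, and since $(u-t)/u=1-1/\tau$ we have
\eq{eq:divisor}{X_1-X_0=\div_L(1-1/\tau).}

Let $S\subset L$ be the divisor $X_0+X_1$. It is locally given by $u(u-t)=0$, so the projection $q:S\to X$ is finite. We may view $s_0$ and $s_1$ as sections of $q$. They give two maps $s_a^*:q_*K^M_{d,S}\to q_*s_{a*}K^M_{d,X}=K^M_{d,X}$, whose compositions with $K^M_{d,X}\to i_*K^M_{d,D}$ coincide. We obtain the \emph{difference map}
\eq{eq:delta}{\delta:=s_1^*-s_0^*:\ q_*K^M_{d,S}\longrightarrow W_{d,X|D}.}
Its composition with $q^*:K^M_{d,X}\to q_*K^M_{d,S}$ is zero, because $q\circ s_0=q\circ s_1=\id_X$.
\end{para}

\begin{prop}\label{prop:diff}
In the situation of \ref{para:L}, let $T\subset L$ be a closed subset such that $Z:=q(T\cap S)$ is contained in $U$, and let $\gamma\in H^d_T(L,K^M_{d,L})$. Then the class
\[s_1^*\gamma-s_0^*\gamma\in H^d_Z(X,K^M_{d,X})\cong H^d_Z(X,W_{d,X|D})\]
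maps to zero in $H^d(X,W_{d,X|D})$.
\end{prop}
\begin{proof}
As $q$ is finite, $Z$ is closed in $X$ and $q_*$ is exact on Nisnevich sheaves. Hence $H^d_{q^{-1}(Z)}(S,K^M_{d,S})=H^d_Z(X,q_*K^M_{d,S})$, and likewise without supports. Since $T\cap S\subset q^{-1}(Z)$, restriction from $L$ to $S$ gives the left horizontal maps in the commutative diagram
\[\xymatrix{
H^d_T(L,K^M_{d,L})\ar[r]\ar[d] & H^d_Z(X,q_*K^M_{d,S})\ar[r]^-{\delta}\ar[d] & H^d_Z(X,W_{d,X|D})\ar[d]\\
H^d(L,K^M_{d,L})\ar[r] & H^d(X,q_*K^M_{d,S})\ar[r]^-{\delta} & H^d(X,W_{d,X|D}),
}\]
whose vertical maps forget the supports. By the definition of $\delta$, the top row followed by \eqref{eq:excision} is $s_1^*-s_0^*$. It remains to see that the composition of the bottom row is zero. Since $\delta\circ q^*=0$ as a map of sheaves, this composition vanishes on the image of
\[p^*:H^d(X,K^M_{d,X})\to H^d(L,K^M_{d,L}).\]
By \eqref{eq:Bloch} this map is the flat pullback $\CH_0(X)\to \CH_1(L)$, which is surjective \cite[Proposition 1.9]{Fulton}. (Indeed, an integral curve in $L$ which is not a fiber of $p$ dominates a curve $C\subset X$. Its equation in $k(C)[u]$ is a rational function on $p^{-1}(C)$, whose divisor is the given curve plus a linear combination of fibers.)
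\end{proof}

\subsection{Comparison with the sheaf of Kato and Saito}
Theorem \ref{intro:cycle-map} is stated in terms of naive Milnor $K$-theory. This can make a difference only when $k$ is finite, and even then it does not affect cohomology in degree $d$.

\begin{para}\label{para:KS}
Let $X$ and $D$ be as in \ref{para:L}. The sheaf of \cite[(1.3)]{KS} is
\[K^M_d(\sO_X,I_D):=\Ker(K^{M,\na}_{d,X}\to i_*K^{M,\na}_{d,D}).\]
Denoting its image in $K^M_{d,X}$ by $V_{d,X|D}$, we have maps
\eq{eq:compare}{K^M_d(\sO_X,I_D)\surj V_{d,X|D}\inj W_{d,X|D}.}
By \cite[Lemma 1.3.1]{KS} the sheaf $V_{d,X|D}$ is locally generated by the symbols with an entry in $1+I_D$, so it is the sheaf of the same name in \cite{RS}.
\end{para}

\begin{lem}\label{lem:compare}
For every closed subset $Z\subset X$, both maps in \eqref{eq:compare} induce isomorphisms on $H^d_Z(X,-)$.
\end{lem}
\begin{proof}
We apply \ref{para:KM}\ref{KM1} to $X$ and to $D$. For $d=1$ the three sheaves coincide. Let $d\ge 2$. The points of $X$ whose residue field has at most $M_d$ elements form a finite set of closed points. Outside this set the kernel of the first map and the cokernel of the second vanish. Hence these two sheaves have no cohomology with supports in $Z$ in positive degrees, and the long exact sequences give the claim.
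\end{proof}

\section{The cycle class map}\label{cycle}

\begin{para}\label{para:CHM}
Let $X$ be a smooth $k$-scheme of pure dimension $d$, let $D$ be an effective Cartier divisor on $X$, and put $U=X\setminus|D|$. Consider an integral closed curve $C\subset X$ which meets $U$, and let $\nu:\tC\to X$ be the map from its normalization. Let $G(C,D)$ be the group of those $f\in k(C)^\times$ which satisfy the \emph{modulus condition}
\eq{eq:modulus}{f\in 1+I_D\sO_{\tC,y}\quad\text{for all } y\in\nu^{-1}(D).}
The group $\CH_0(X|D)$ is the quotient of $Z_0(U)$ by the subgroup generated by the cycles $\nu_*\div_{\tC}(f)$, for all such $C$ and all $f\in G(C,D)$. For $d=0$ there are no relations and there is nothing to prove, so we assume $d\ge 1$.

For a finite set $Z$ of closed points of $U$, the isomorphisms \eqref{eq:Bloch} and \eqref{eq:excision} give a map
\[Z_0(Z)=H^d_Z(X,K^M_{d,X})\cong H^d_Z(X,W_{d,X|D})\to H^d(X,W_{d,X|D}).\]
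These maps are compatible with enlarging $Z$. Together with Lemma \ref{lem:compare} they define
\eq{eq:theta}{\theta: Z_0(U)\to H^d(X,W_{d,X|D})\cong H^d(X,V_{d,X|D})\cong H^d(X,K^M_d(\sO_X,I_D)).}
This is the map considered in \cite{KS} and \cite{RS}, since the isomorphisms of Lemma \ref{lem:compare} commute with forgetting supports. It is surjective by \cite[Theorem 2.5]{KS}, a fact which we use only for the word ``surjective'' in the next statement.
\end{para}

\begin{thm}\label{thm:cycle-map}
For $X$ and $D$ as in \ref{para:CHM}, the map \eqref{eq:theta} induces a surjective map
\[cyc_{X|D}:\CH_0(X|D)\surj H^d(X_\Nis,K^M_d(\sO_X,I_D))\cong H^d(X_\Nis,V_{d,X|D}).\]
\end{thm}

\begin{proof}
Let $C$ be as in \ref{para:CHM} and $f\in G(C,D)$. We must show $\theta(\nu_*\div_\tC(f))=0$, and we may assume $f\neq 1$. We use the notation of \ref{para:L}. The generic point of $C$ lies in $U$, so the equation
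\[\tau=\frac{1}{1-f}\]
defines a rational map $\phi$ from $\tC$ to $L$ over $X$. Let $C'\subset\tC$ be its domain of definition, and let $\Gamma\subset L$ be the closure of its image.

We describe $\phi$ over an affine open subset $\Spec A\subset X$ which meets $C$ and on which $D=\div(t)$. Its preimage in $\tC$ is $\Spec B$, for a Dedekind domain $B$ which is finite over $A$. In the coordinate $u=t\tau$ the map $\phi$ is given by
\[u=g:=\frac{t}{1-f}\in k(C)^\times.\]
Thus $C'\cap\Spec B$ is the complement of the poles of $g$, which is $\Spec B[g]$, and $B[g]$ is finite over $A[u]$. It follows that $\phi:C'\to\Gamma$ is finite. It is birational because $p\circ\phi=\nu$, so it is the normalization of $\Gamma$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item\label{pf:a} At a point of $\tC\setminus C'$ the function $g$ has a pole, so $f=1-t/g$ takes the value $1$. Hence $\div_{\tC}(f)=\div_{C'}(f)$.
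\item\label{pf:b} At a point $y\in C'$ lying over $D$ the function $1/g=(1-f)/t$ is regular, by \eqref{eq:modulus}. Hence $g(y)\neq 0=t(y)$, and $\phi(y)\notin S$ by \eqref{eq:local}.
\end{enumerate}
The curve $\Gamma$ is not contained in $S$, because $1/(1-f)\neq 0,1$. By \ref{pf:b} the set $Z=q(\Gamma\cap S)$ is therefore a finite set of closed points of $U$. Since $\phi^*(1-1/\tau)=f$, Lemma \ref{lem:div}, formula \eqref{eq:divisor}, and \ref{pf:a} give in turn
\[s_1^*[\Gamma]-s_0^*[\Gamma]=\nu_*\phi^*(X_1-X_0)=\nu_*\div_{C'}(f)=\nu_*\div_{\tC}(f)\]
in $H^d_Z(X,K^M_{d,X})=Z_0(Z)$. By Proposition \ref{prop:diff}, applied to $T=\Gamma$ and $\gamma=[\Gamma]$, the map $\theta$ sends this cycle to zero.
\end{proof}

\begin{rmk}
The same proof constructs a cycle class map
\[\CH_0(X|D)\to H^d(X_\Zar,K^M_d(\sO_X,I_D)).\]
The only point to check is the exactness of $q_*$ on Zariski sheaves. It holds because $S\times_X\Spec\sO_{X,x}$ is a local scheme for $x\in D$, and a disjoint union of two local schemes for $x\in U$.
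\end{rmk}

\end{document}
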